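# Multiple decoding thresholds for few-body Ising models and qubit codes on a Euclidean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a translation-invariant qubit stabilizer code on the five-dimensional cubic lattice, with local generators of bounded weight, whose decoding threshold is not a bulk quantity. For bit-flip or depolarizing noise there is a window of error rates, with an arbitrarily large ratio of endpoints, in which three things hold. On cubic tori, optimal decoding succeeds with probability tending to one. On tori of a different, polynomial, aspect ratio, a logical bit is completely lost. On cubic tori of side $L$, every decoder of range $o(L^{2/3})$ fails with probability at least $1/2-o(1)$. Equivalently, the associated few-body $\pm J$ Ising model has multiple critical points on the Nishimori line, even though the lattice is amenable. We also find the crossover between the two geometries as a function of the noise and the aspect ratio, and prove that the correlation length is infinite throughout the window. The mechanism is an emergent $U(1)$ conservation law: at weak noise, binary parity checks can be made to count errors.

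## I. Introduction

The critical temperature of the nearest-neighbor Ising ferromagnet on $\mathbb Z^d$ does not depend on how it is probed. Magnetization, susceptibility and surface tension all single out the same point [3,4]. Jiang, Dumer, Kovalev and Pryadko [1] studied few-body Ising models in which this coincidence breaks down. They showed that an extensive homology rank separates the transitions of a weakly dual pair of models, and deduced that free and wired critical temperatures differ on all regular hyperbolic tilings. In their examples the multiplicity of critical points comes from non-amenable geometry.

The main motivation for these models is quantum error correction. With bond disorder on the Nishimori line, their partition functions are the probabilities of error classes, and a code is decodable when homological defects are suppressed [2,5–7]. For a geometrically local code on a Euclidean lattice one therefore expects the threshold to be an ordinary bulk transition. It should be the same on all tori of polynomial aspect ratio. Below it, the noise should be removable by operations of polylogarithmic range, as happens when the Markov length of the noisy state stays finite [8].

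Departures from this picture have recently been found, largely by numerical and field-theoretic methods, in models with some additional structure. Vijay and Lee [9] found a partially decodable phase with divergent Markov length in $\mathbb Z_N$ toric codes with $N>4$. Related work treats noise with a built-in $U(1)$ symmetry [10], flagged measurement noise [11], and coherent errors [12]. In the last case the decoding fidelity depends on the aspect ratio. None of these works concerns qubits under ordinary bit-flip or depolarizing noise.

Here we prove that the picture fails in that standard setting. We construct one local qubit code whose thresholds on two families of tori differ by an arbitrarily large factor. Between the two thresholds the code is perfectly decodable on one family, but no short-range decoder works there.

The construction makes binary checks simulate an integer-valued gauge theory. Massless phases of such theories are classical [13], and our use of explicit estimators on the Nishimori line is in the spirit of Garban and Spencer [14]. We also use single-shot correction of syndrome errors [15], cluster counting as in [16], and the idea that recovering one observable hides its conjugate [17]. The step that brings these tools to qubits is a labeling construction, reminiscent of planted matching [18], which turns parity checks into counters.

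Section II fixes the notation. Section III defines the code, states the results, and derives the main theorem from two lemmas. Section IV lists limitations and open questions. The remaining proofs are in the Appendices.

## II. Notations and background

**Codes and Ising models.** Binary matrices $G$ and $H$ with $n$ columns and $GH^T=0$ define a CSS code. The rows of $G$ are the $X$-type generators and the rows of $H$ are the $Z$-type generators. The associated Ising model has a spin $S_v$ for each row of $G$ and a bond $R_q=\prod_vS_v^{G_{vq}}$ for each qubit $q$:

$$Z_{\mathbf e}(G;K)=\sum_{\{S\}}\exp\Big(K\sum_q(-1)^{e_q}R_q\Big).$$

Let the $e_q$ be independent bits of mean $p$, and let $e^{-2K}=p/(1-p)$, which is the Nishimori line. The homological difference [1,2] is

$$\Delta F_{\mathbf e}=\ln\sum_{\mathbf c}Z_{\mathbf e+\mathbf c}-\ln Z_{\mathbf e},$$

where $\mathbf c$ runs over $\ker H$ modulo the rows of $G$. Its disorder average is the entropy of the error class given the syndrome.

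**Noise.** On each qubit, independently, the operators $X$, $Y$, $Z$ are applied Poisson numbers of times, with means $\lambda$, $a\lambda$, $b\lambda$, where $a,b\in[0,1]$. We call these events *particles*. Three special cases are:

- $a=b=0$: bit-flip noise with $p=\frac12(1-e^{-2\lambda})$;
- $a=0$, $b=1$: independent $X$ and $Z$ noise;
- $a=b=1$: depolarizing noise with $p=\frac34(1-e^{-4\lambda})$.

Syndromes are measured without error. A decoder has *range* $r$ if the Pauli correction applied to each qubit depends only on syndrome bits within distance $r$, and possibly on randomness independent of the noise. Its computational power is unrestricted.

**Tori and fluxes.** Let $\Lambda=\prod_{\mu=1}^5\mathbb Z/L_\mu\mathbb Z$, with its cubic cell structure and $L_{\min}\ge8$. Distances are in the maximum norm. A sequence of tori is *admissible* if $L_{\min}/\ln|\Lambda|\to\infty$. We write $o_\Lambda$ for any quantity bounded by $C|\Lambda|e^{-L_{\min}/4}$. Constants $C$ never depend on $\Lambda$.

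For a set $I$ of directions put $L_I=\prod_{\mu\in I}L_\mu$ and $\kappa_I=|\Lambda|/L_I^2$. For a real $|I|$-chain $z$ define two functionals:

- $w_I(z)$ is the sum of the coefficients of $z$ on the $I$-parallel cells with $x_\mu=0$ for all $\mu\in I$;
- $W_I(z)$ is $L_I^{-1}$ times the sum of its coefficients on all $I$-parallel cells.

Thus $W_I$ is the average of $L_I$ translates of $w_I$. On a cycle all these translates equal the winding number. Hence there is a real cochain $A_I$ such that, for every $z$,

$$W_I(z)-w_I(z)=\langle A_I,\partial z\rangle .\tag{1}$$

We drop the subscript when $I=\{1,2,3\}$. In particular,

$$\kappa=\frac{L_4L_5}{L_1L_2L_3}.$$

Finally, let $\operatorname{sq}(x)=(-1)^{\lfloor x+1/2\rfloor}$, the parity of the nearest integer.

## III. Results

### A. The code

Fix an integer $D\ge2$. Each three-dimensional cube $c$ of $\Lambda$ has two orientations, $c^+$ and $c^-$. An oriented cube $t$ has seven *ports*: its six square faces with their induced orientations, and the unoriented cube itself. An oriented square is a port of six oriented cubes. An unoriented cube is a port of two.

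- A **qubit** is a pair $(t,\alpha)$, where $\alpha$ assigns a label $\alpha_u\in\{1,\dots,D\}$ to each port $u$ of $t$.
- The matrix $H$ has one row for each port $u$ and label $i$. It contains the qubits $(t,\alpha)$ such that $u$ is a port of $t$ and $\alpha_u=i$.
- The rows of $G$ are all vectors in $\ker H$ of weight at most $16$ whose cubes have centers within distance $2$ of one another.

**Statement 1.** *This CSS code has $n=20D^7|\Lambda|$ qubits, ten logical qubits, and distance at least $L_{\min}^2$. Its generators are local and translation invariant, with row and column weights bounded in terms of $D$ alone. When all $L_\mu$ are equal, its symmetry group is transitive on the qubits.*

The proof is in Appendix A. It also shows that there is a logical operator $\bar Z_I$ for each three-element set $I$. This is the product of $Z$ over all qubits on the positively oriented cubes counted by $w_I$.

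Let $\ell=\pm1$ record whether the error commutes with $\bar Z_{\{1,2,3\}}$. Let $P_\Lambda\le1/2$ be the smallest probability of error in guessing $\ell$ from the full syndrome. Every decoder fails with probability at least $P_\Lambda$.

The natural measure of the noise is $V=\lambda D^7$, the mean number of $X$ particles on an oriented cube. The parameters are chosen in the following order. Fix $0<\varepsilon\le1/10$. Take $V_0=V_0(\varepsilon)$ large, take **any** $V_1>V_0$, and take $D\ge D_0(\varepsilon,V_1)$. The *window* is the set of channels with

$$V_0\le V\le V_1,\qquad a,b\in[0,1].$$

The local structure of the code and the channel stay fixed as the torus grows.

### B. Multiplicity of thresholds

**Theorem 2.** *For every channel in the window, the following hold as $L\to\infty$.*

*(a) On the torus $L\times L\times L\times L\times L$, the optimal decoder corrects all ten logical qubits with probability $1-O(1/L)$.*

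*(b) On the torus $L\times L\times L\times L^2\times L^2$ we have $P_\Lambda\to1/2$. The same holds along any admissible sequence with $\kappa\to\infty$.*

*(c) On the torus of part (a), every decoder of range $o(L^{2/3})$ fails with probability at least $1/2-o(1)$.*

**Remarks.** 2-1. The families in (a) and (b) are locally identical. Both have distance growing as a power of $n$, so both have non-zero thresholds [16]. In terms of $\lambda$, the first threshold is at least $V_1/D^7$ and the second is at most $V_0/D^7$. Their ratio can therefore be made arbitrarily large.

2-2. By (c), the same ratio separates the optimal threshold on cubic tori from the threshold of every decoder of polylogarithmic range. This obstruction is information-theoretic and uses no complexity assumption.

2-3. For bit-flip noise, Fano's inequality and (a) give $\mathbb E\,\Delta F_{\mathbf e}\to0$. Part (b) gives $\liminf\mathbb E\,\Delta F_{\mathbf e}\ge\ln2$. Thus the region where homological defects are frozen out depends on how the thermodynamic limit is taken, for a finite-range Ising model on $\mathbb Z^5$.

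### C. Crossover and correlations

For a standard normal variable $g$, define

$$\Phi(s)=\operatorname{Prob}\big[\operatorname{sq}(\sqrt s\,g)=-1\big]=\frac12-\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2s/2}.$$

This function increases continuously from $0$ to $1/2$. The next theorem interpolates between parts (a) and (b) of Theorem 2.

**Theorem 3.** *For every channel in the window and every admissible sequence with $\kappa\to\kappa_0\in(0,\infty)$,*

$$\limsup\big|P_\Lambda-\Phi(V\kappa_0/2)\big|\le\varepsilon .$$

**Remark.** 3-1. At a suitable fixed $\kappa_0$, the logical error probability passes gradually from near $0$ to near $1/2$, however large the code is. This does not conflict with the sharp-threshold theorems [19,20]. Those concern monotone events, and the failure of a degenerate decoder is not a monotone event.

Now consider bit-flip noise on the infinite lattice. For a qubit $q$, put $\eta_q=(-1)^{e_q}$. Let $B_r$ be the set of qubits whose cubes are centered within distance $r$ of the center of the cube of $q$. We define two conditional expectations of $\eta_q$:

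- $\langle\eta_q\rangle_r^{\rm f}$ is conditioned on the syndrome bits supported inside $B_r$;
- $\langle\eta_q\rangle_r^{\rm w}$ is conditioned on all syndrome bits and on all errors outside $B_r$.

These are the bond energies of the Ising model with free and with frozen boundary conditions.

**Theorem 4.** *For every bit-flip channel in the window there is $c>0$ such that, for all large $r$,*

$$\mathbb E\big(\langle\eta_q\rangle_r^{\rm w}-\langle\eta_q\rangle_r^{\rm f}\big)^2\ge c\,r^{-6}.$$

The correlation length is thus infinite on a whole interval of the Nishimori line, and this interval lies below the optimal threshold of the cubic family.

### D. The emergent integer flux

The numbers $N_t$ of $X$ particles on the oriented cubes are independent Poisson variables of mean $V$. Given these numbers, all labels are independent and uniform. Write $N^\pm$ for the integer 3-chains $c\mapsto N_{c^\pm}$.

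Let $m_u$ be the total number of particles at the port $u$. For a cube $c$ and an oriented square $f$,

$$m_c=N^+_c+N^-_c,\qquad m_f=(\partial N^+)_f+\sum_{c:\,[c:f]=-1}m_c ,\tag{2}$$

where $[c:f]$ is the incidence number.

The syndrome at $u$ is the set of labels that occur an odd number of times. Its law depends only on $m_u$. When $D$ is large, labels rarely coincide, and the size of this set is usually $m_u$. The binary syndrome is therefore a slightly corrupted version of the *integer syndrome*

$$\mathsf s=\big((m_c)_c,\ \partial N^+\big).$$

Define the flux

$$\Gamma=\tfrac12W(N^+-N^-),\qquad \mathbb E\,\Gamma=0,\qquad \operatorname{Var}\Gamma=V\kappa/2 .$$

By Eq. (1),

$$\Gamma=w(N^+)+\langle A,\partial N^+\rangle-\tfrac12W(m).\tag{3}$$

So $\mathsf s$ determines $\Gamma$ modulo integers. The logical effect of the $X$ particles is the parity of the remaining integer $w(N^+)$. The following two lemmas show that the size of $\Gamma$ governs decoding.

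**Lemma 5.** *Let $V\le V_1$ and $D\ge D_0$. There are a decoder and a centered random variable $\Gamma'$, with $\operatorname{Var}\Gamma'\le C(V_1)\,\kappa D^{-1/2}$, such that outside an event of probability $o_\Lambda$ the decoder outputs $\ell\cdot\operatorname{sq}(\Gamma+\Gamma')$. Moreover, the $Z$ component of the error can be corrected with failure probability at most $C|\Lambda|e^{-L_{\min}/C}$.*

To state the converse, let $\pi(\mathsf s,x)=\operatorname{Prob}(\mathsf s,\Gamma=x)$ and

$$\mathcal B=\sum_{\mathsf s,x}\sqrt{\pi(\mathsf s,x)\,\pi(\mathsf s,x+1)} .$$

**Lemma 6.** *Let $V\ge V_0$, with $D$ arbitrary. Then*

$$1-2P_\Lambda\le\max_{\sigma}\mathbb E\big[\sigma(\mathsf s)\operatorname{sq}(\Gamma)\big]\le\sqrt{1-\mathcal B^2},\tag{4}$$

*where $\sigma$ ranges over $\pm1$-valued functions. Furthermore,*

$$\mathcal B\ge|\mathbb E\,e^{i\Theta}|-CV^{-3/4}\kappa^{-1/2}-o_\Lambda .\tag{5}$$

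*Here $\Theta$ is $(L_4L_5)^{-1}$ times a sum of $2|\Lambda|$ independent copies of a symmetric variable $\nu\in[-\pi,\pi]$. The law of $\nu$ depends only on $V$, and $4V\,\mathbb E\nu^2\to1$ as $V\to\infty$.*

*Proof of Theorem 2.* (a) On the cubic torus $\kappa=1/L$, so $\Gamma+\Gamma'$ is centered with variance $O(1/L)$. By Lemma 5 and Chebyshev's inequality, $\ell$ is found with error probability $O(1/L)$. By symmetry the same holds for all ten operators $\bar Z_I$. Together with the syndrome, these ten bits determine the $X$ component of the error up to stabilizers. Lemma 5 also corrects the $Z$ component.

(b) We have $\operatorname{Var}\Theta=2\mathbb E\nu^2/\kappa\to0$. Equation (5) gives $\mathcal B\to1$, and Eq. (4) gives $P_\Lambda\to1/2$.

(c) Consider a decoder of range $r=o(L^{2/3})$. Whether its correction commutes with $\bar Z_{\{1,2,3\}}$ is a guess for $\ell$, and this guess is right whenever the decoder succeeds. The guess uses only syndrome bits within distance $r+O(1)$ of the two-torus $x_1=x_2=x_3=0$.

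Put $r'=2\lceil r\rceil+\lceil L^{1/2}\rceil$. For large $L$, the joint law of these bits and $\ell$ is the same on the torus $r'\times r'\times r'\times L\times L$. These thinner tori are admissible and have $\kappa=L^2/r'^3\to\infty$. By (b), the guess is wrong with probability at least $1/2-o(1)$. ∎

## IV. Discussion

### A. Summary of the results

For a local, translation-invariant qubit code under standard Pauli noise, the optimal threshold need not be determined by the local structure of the code. It also need not be approachable by short-range decoders. In our example both failures occur in a phase with infinite correlation length, where the logical error probability is controlled by the product of the noise strength and the aspect ratio. The multiplicity of critical points studied in [1] thus has a disordered counterpart on an amenable lattice, at bounded homology rank.

The example is built for this purpose. The constant $D$ is very large, so the window lies at very small, though fixed, error rates. We make no claim about practical codes.

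### B. Open questions

**1.** What is the lowest dimension in which Theorem 2 can hold? Our proof needs both kinds of defects in Appendices C and D to be at least one-dimensional, which requires four dimensions. The fifth dimension makes $\kappa_I$ small for all $I$ at once.

**2.** Which structural conditions on a code force the optimal and short-range thresholds to coincide? Would a sufficiently small bound on the generator weights be enough?

**3.** What is the true exponent in Theorem 4? A Gaussian approximation suggests $r^{-5}$.

## Appendix A: Proof of Statement 1

For a binary vector $x$ on the qubits, let $\phi x(t)$ be the parity of $x$ on the oriented cube $t$. Suppose that $Hx=0$. Summing the rows of a cube port over all labels gives $\phi x(c^+)=\phi x(c^-)$, so $\phi x$ is a 3-chain modulo 2. Summing the rows of a square port shows that this chain is a cycle.

Conversely, for a cycle $z$, let $\iota z$ consist of the qubits $(c^\pm,\mathbf 1)$ with $c\in z$, where $\mathbf 1$ has all labels equal to $1$. Then $H\iota z=0$ and $\phi\iota z=z$.

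We claim that the rows of $G$ span

$$\mathcal C_G=\{x\in\ker H:\ \phi x\text{ is a boundary}\}.$$

The rows belong to $\mathcal C_G$, since a cycle contained in a small box is a boundary.

For the other inclusion, choose for each port $u$ an oriented cube $t_u$ having that port. Let $y_{u,i}$ be the sum of $(t_u,\mathbf 1)$ and the qubit obtained from it by setting the label at $u$ to $i$. Its syndrome is the sum of the unit vectors $(u,i)$ and $(u,1)$. For $q=(t,\alpha)$, the vector

$$z_q=q+(t,\mathbf 1)+\sum_{u}y_{u,\alpha_u},$$

with $u$ running over the ports of $t$, is then a row of $G$ or zero. For $x\in\ker H$,

$$\sum_qx_qz_q=x+\iota\phi x+\sum_{u,i}(Hx)_{u,i}\,y_{u,i}=x+\iota\phi x .$$

The image under $\iota$ of the boundary of a 4-cell has weight $16$ and is also a row of $G$. The claim follows.

Hence $\ker H/\mathcal C_G\cong H_3(\Lambda;\mathbb F_2)=\mathbb F_2^{10}$, with coordinates $w_I(\phi x)$. These coordinates are the operators $\bar Z_I$.

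A non-trivial $X$-type logical operator meets each of the $L_I$ disjoint translates of some $\bar Z_I$. A non-trivial $Z$-type logical operator has odd overlap with $\iota z$ for some coordinate three-torus $z$. It then meets each of the at least $L_{\min}^2$ disjoint translates of $\iota z$. This proves the distance bound.

The weight bounds follow from the definitions. Lattice symmetries of a cubic torus act transitively on oriented cubes, and the labels may be permuted independently at each port. This gives transitivity on qubits. ∎

## Appendix B: Correcting rare defects

Both Lemma 5 and Lemma 6 rely on the following result.

**Lemma 7.** *There are absolute constants $\tau$ and $C$ with the following property. Let $j\in\{1,2\}$ and $|I|=j+1$. Let $(\omega_x)_{x\in\Lambda}$ be independent random variables. Let $\xi$ be an integer $j$-chain whose coefficient on each cell $f$ depends only on the $\omega_x$ within distance $3$ of $f$. Suppose that $\mathbb E\,e^{\tau|\xi_f|}\le1+\delta$ for all $f$, where $\delta\le1$.*

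*Let $\hat\xi$ be the integer chain of least $\ell^1$ norm with $\partial\hat\xi=\partial\xi$, with ties broken lexicographically. Then there is a real random variable $\Omega$ such that*

$$\operatorname{Var}\Omega\le C\delta^{1/2}\kappa_I,\qquad \operatorname{Prob}\big[\langle A_I,\xi-\hat\xi\rangle-\Omega\notin\mathbb Z\big]=o_\Lambda .$$

*Proof.* Call two cells adjacent if they share a vertex. Let $\mathcal K$ be a connected component of any set of cells containing the supports of $\xi$ and $\hat\xi$. Then $\partial(\hat\xi|_{\mathcal K})=\partial(\xi|_{\mathcal K})$. Moreover, $\hat\xi|_{\mathcal K}$ is the minimal chain supported in $\mathcal K$ with this boundary, since otherwise $\hat\xi$ could be improved. In particular,

$$\hat\xi|_{\mathcal K}\ \text{is determined by }\mathcal K\text{ and }\xi|_{\mathcal K},\qquad \|\hat\xi|_{\mathcal K}\|_1\le\|\xi|_{\mathcal K}\|_1 .\tag{B1}$$

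*Definition of $\Omega$.* Each connected component $\gamma$ of the chain $\xi-\hat\xi$ is a cycle. Call it small if it has fewer than $L_{\min}/2$ cells. A small component bounds an integer chain $\zeta_\gamma$ inside its bounding box. By Eq. (1),

$$\langle A_I,\gamma\rangle\equiv W_I(\zeta_\gamma)\pmod{\mathbb Z}.$$

Fix $\mu\in I$. Inside the box, the indicator of the $I$-parallel cells is, up to sign, the coboundary of $x_\mu$ times the indicator of the $(I\setminus\{\mu\})$-parallel cells. Measure $x_\mu$ from a corner of the box. It follows that $W_I(\zeta_\gamma)$ depends only on $\gamma$, and

$$|W_I(\zeta_\gamma)|\le|\operatorname{supp}\gamma|\,\|\gamma\|_1/L_I .\tag{B2}$$

Let $\Omega$ be the sum of $W_I(\zeta_\gamma)$ over all small components.

*Resampling one variable.* Replace $\omega_x$ by an independent copy, obtaining $\xi'$, $\hat\xi'$ and $\Omega'$. Let $E_x$ be the connected set of cells within distance $3$ of $x$, and let $b_0$ be an absolute bound on its size. Form the union of $E_x$ and the supports of $\xi,\hat\xi,\xi',\hat\xi'$. Let $\mathcal K_x$ be its component containing $E_x$, and put

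$$s_x=\|\xi|_{\mathcal K_x}\|_1+\|\xi'|_{\mathcal K_x}\|_1 .$$

By Eq. (B1), $|\mathcal K_x|\le b_0+2s_x$, and $\hat\xi=\hat\xi'$ outside $\mathcal K_x$. Equation (B2) then gives

$$|\Omega-\Omega'|\le2(b_0+2s_x)\,s_x/L_I .\tag{B3}$$

*Tail of $s_x$.* The cells can be divided into a bounded number $h$ of classes, within each of which the $\xi_f$ are independent. For a fixed set $\mathcal K$, Hölder's inequality gives

$$\mathbb E\exp\Big(\frac{\tau}{2h}\sum_{f\in\mathcal K}(|\xi_f|+|\xi'_f|)\Big)\le2^{|\mathcal K|}.$$

There are at most $C_1^{\,b_0+2s}$ connected sets of size at most $b_0+2s$ that contain $E_x$. Hence, for a large enough absolute constant $\tau$,

$$\operatorname{Prob}(s_x=s)\le(2C_1)^{b_0+2s}e^{-\tau s/2h}\le Ce^{-s}.\tag{B4}$$

If $s_x=s\ge1$, then $\xi$ or $\xi'$ is non-zero on some cell within distance $O(s)$ of $x$. Since $\operatorname{Prob}(\xi_f\ne0)\le\delta$, we also have $\operatorname{Prob}(s_x=s)\le Cs^5\delta$. The geometric mean of the two bounds gives $\mathbb E\,s_x^4\le C\delta^{1/2}$.

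The Efron–Stein inequality [21] states that $\operatorname{Var}\Omega\le\frac12\sum_x\mathbb E(\Omega-\Omega')^2$. With Eq. (B3) it yields

$$\operatorname{Var}\Omega\le C\delta^{1/2}|\Lambda|/L_I^2=C\delta^{1/2}\kappa_I .$$

Finally, if some component is not small, then $|\mathcal K_x|\ge L_{\min}/2$ for some $x$. By Eq. (B4) this has probability $o_\Lambda$. ∎

## Appendix C: Proof of Lemma 5

Constants in this Appendix may depend on $V_1$ but not on $D$, except where they are called absolute. A label at a port is *lit* if the corresponding syndrome bit of $H$ is non-zero.

**Step 1: the $Z$ component.** Every vector in $\ker H$ supported on one oriented cube $t$ lies in $\mathcal C_G$. The syndrome of $G$ therefore determines the $Z$ component $z_t$ of the error on $t$, modulo binary functions of the form $\alpha\mapsto\sum_uf_u(\alpha_u)$. A non-zero function of this form has weight at least $D^6$. Indeed, either it is constant, or it is non-constant on every line in some coordinate direction.

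Let $\hat z_t$ be a representative of least weight. Then $\hat z_t=z_t$ unless $t$ is *bad*, meaning that it carries at least $D^6/2$ particles. Oriented cubes are bad independently, with a probability that tends to zero as $D\to\infty$.

Correct the residual error $z+\hat z$ by an operator with the same syndrome that occupies the fewest oriented cubes. Call two oriented cubes adjacent if their centers are within distance $2$. In each connected component of the union of the two supports, the combined operator has zero syndrome. By minimality, at least half of the cubes in the component are bad.

The number of connected sets of size $s$ through a given cube is at most $C_2^s$, with $C_2$ absolute. For large $D$, a union bound shows that all components have fewer than $L_{\min}/8$ cubes, except with probability $C|\Lambda|e^{-L_{\min}/C}$.

A zero-syndrome operator on such a component is orthogonal to $\mathcal C_G$. It is also orthogonal to $\iota z$ for each coordinate three-torus $z$, since $z$ can be translated away from it. It is therefore a stabilizer. This proves the last assertion of the lemma.

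**Step 2: the $Y$ particles.** Let $N^Y_t$ be the number of $Y$ particles on $t$. Estimate it by $\hat N_t$, the number of qubits in $\hat z_t$ whose label at the cube port is lit.

Suppose that all particles on the two orientations of this cube have distinct labels at the cube port. Then there are at most $D$ of them, so $\hat z_t=z_t$. In this case the label of a $Y$ particle is lit and that of a $Z$ particle is not, so $\hat N_t=N^Y_t$.

In every case, both $\hat N_t$ and $N^Y_t$ are at most the number of particles on $t$. Two given particles share a label with probability $1/D$. Therefore $\Delta_t=N_t^Y-\hat N_t$ satisfies $\mathbb E\Delta_t^2\le C/D$. It depends only on the particles on one unoriented cube.

Put $\tilde N=N+\Delta$. Then

$$\ell=(-1)^{w(\tilde N^+)+w(\hat N^+)},$$

and $w(\hat N^+)$ is known to the decoder.

**Step 3: counting.** Let $k_u$ be the number of lit labels at $u$, minus the sum of $\hat N_t$ over the oriented cubes with port $u$. Then

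$$k_u=m_u(\tilde N)-2\chi_u .$$

Here $\chi_u\ge0$ is an integer. It is at most half the number of particles at $u$, and it vanishes unless two of them share a label there.

For positively oriented squares $f$, define

$$\tilde s_f=k_f-\sum_{c:\,[c:f]=-1}k_c .$$

By Eq. (2),

$$\tilde s=\partial\tilde N^++2\xi,\qquad \xi_f=-\chi_f+\sum_{c:\,[c:f]=-1}\chi_c .$$

Let $\mathcal N$ be the number of particles on the cubes containing $f$. Then $|\xi_f|\le\mathcal N$. Given $\mathcal N$, the probability that $\xi_f\ne0$ is at most $4\mathcal N^2/D$. Since $\mathcal N$ is Poisson with bounded mean,

$$\mathbb E\,e^{\tau|\xi_f|}\le1+C/D .$$

Thus Lemma 7 applies with $j=2$ and $\delta=C/D$. The decoder knows $\partial\xi=\frac12\partial\tilde s$, and hence knows $\hat\xi$.

**Step 4: the estimate.** The decoder computes

$$T=\langle A,\tilde s-2\hat\xi\rangle-\tfrac12W(k),$$

where $k$ and $\chi$ inside $W$ denote the values at cube ports. By Eq. (3) applied to $\tilde N$, and by Lemma 7, outside an event of probability $o_\Lambda$ we have

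$$T\equiv\Gamma+\Gamma''-w(\tilde N^+)\pmod 2,$$

where

$$\Gamma''=\tfrac12W(\Delta^+-\Delta^-)+W(\chi)+2\Omega .$$

The first two terms of $\Gamma''$ are sums of independent contributions from the cubes, and each has variance at most $C\kappa/D$. The third has variance at most $C\kappa D^{-1/2}$.

Put $\Gamma'=\Gamma''-\mathbb E\Gamma''$. The decoder outputs

$$(-1)^{w(\hat N^+)}\operatorname{sq}(T-\mathbb E\Gamma''),$$

which equals $\ell\cdot\operatorname{sq}(\Gamma+\Gamma')$. ∎

## Appendix D: Proof of Lemma 6

**Step 1: reduction to the integer syndrome.** Give the decoder all $Y$ and $Z$ particles, together with $\mathsf s$. This can only help.

Given $N$, the label sets of the $X$ particles at different ports are independent. Their laws depend only on the counts $m_u$, which are functions of $\mathsf s$ by Eq. (2). Thus the actual syndrome carries no further information about $w(N^+)$.

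By Eq. (3), $(-1)^{w(N^+)}$ equals $\operatorname{sq}(\Gamma)$ times a function of $\mathsf s$. This gives the first inequality in Eq. (4).

Since $\operatorname{sq}(x+1)=-\operatorname{sq}(x)$, the expectation in Eq. (4) is at most the total variation distance between the laws of $(\mathsf s,\Gamma)$ and $(\mathsf s,\Gamma+1)$. By the Cauchy–Schwarz inequality, this distance is at most $\sqrt{1-\mathcal B^2}$.

**Step 2: the phase conjugate to a Poisson variable.** Let $\psi(k)=(e^{-V}V^k/k!)^{1/2}$ for $k\ge0$, and $\psi(k)=0$ for $k<0$. Let $\nu\in[-\pi,\pi)$ have density

$$\frac1{2\pi}\Big|\sum_k\psi(k)e^{ik\nu}\Big|^2 .$$

This density is even. We claim that, as $V\to\infty$,

$$\mathbb E\nu^2=\frac{1+o(1)}{4V},\qquad \operatorname{Prob}(|\nu|\ge\pi/16)=O(V^{-3}).\tag{D1}$$

By Parseval's identity, $\mathbb E|e^{i\nu}-1|^{2j}=\|\nabla^j\psi\|_2^2$, where $\nabla$ is the forward difference.

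Extend $\psi$ to real arguments using the gamma function. For $|x-V|\le2V^{2/3}$, Stirling's expansion gives

$$(\ln\psi)'(x)=-\frac{x-V}{2V}+O(V^{-2/3}),\qquad (\ln\psi)^{(j)}(x)=O(V^{1-j})\quad(j=2,3).$$

In this range $\psi$ changes by a factor $1+o(1)$ over bounded distances, and for $j\le3$,

$$|\psi^{(j)}(x)|\le CV^{-j/2}\big(1+|x-V|/\sqrt V\big)^j\psi(x).$$

The Poisson mass of $\{|k-V|>V^{2/3}\}$ is smaller than any power of $1/V$. The difference $\nabla^j\psi(k)$ is an average of $\psi^{(j)}$ over $[k,k+j]$. Consequently,

$$\|\nabla\psi\|_2^2=\frac{1+o(1)}{4V},\qquad \|\nabla^j\psi\|_2^2=O(V^{-j})\quad(j=2,3).$$

The first claim in Eq. (D1) follows from $\nu^2=|e^{i\nu}-1|^2+O(|e^{i\nu}-1|^4)$. The second follows from Markov's inequality with $j=3$.

**Step 3: a function of the phases.** Assign real numbers $\theta_c^\pm$ to the oriented cubes. The 3-cochain $\theta^+-\theta^-$ can be read as a 2-chain $\theta^*$ on the dual lattice. Under this identification the coboundary becomes the boundary, up to sign. Cubes parallel to $\{1,2,3\}$ become squares parallel to $J=\{4,5\}$, and $\kappa_J=1/\kappa$. We orient the dual squares so that

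$$W_J(\theta^*)=\langle h,\theta^+-\theta^-\rangle ,$$

where $h$ is the real 3-cycle with coefficient $(L_4L_5)^{-1}$ on every cube parallel to $\{1,2,3\}$. Note that $W(h)=1$.

Let $\xi$ be the integer 1-chain for which $\partial\theta^*-2\pi\xi$ has all coefficients in $[-\pi,\pi)$. Define $\hat\xi$ as in Lemma 7, and set

$$u(\theta)=\exp\Big(iW_J(\theta^*)-2\pi i\langle A_J,\xi-\hat\xi\rangle\Big).$$

This function has two properties.

*(i) It is $2\pi$-periodic in every variable.* Adding $2\pi z$ to $\theta^*$, with $z$ an integer chain, adds $\partial z$ to $\xi$ and leaves $\hat\xi$ unchanged. By Eq. (1), the exponent changes by $2\pi i\,w_J(z)$.

*(ii) If $\varphi^+-\varphi^-$ is a closed real cochain, then $u(\theta+\varphi)=e^{i\langle h,\varphi^+-\varphi^-\rangle}u(\theta)$.* This holds because $\xi$ does not change.

By (ii), any frequency $(z^+,z^-)$ in the Fourier series of $u$ satisfies

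$$\langle z^+,\varphi^+\rangle+\langle z^-,\varphi^-\rangle=\langle h,\varphi^+-\varphi^-\rangle$$

for all such $\varphi$. We make three choices:

- $\varphi^+=\varphi^-$ arbitrary gives $z^-=-z^+$;
- $\varphi^-=0$ with $\varphi^+$ a coboundary gives $\partial z^+=0$;
- $\varphi^-=0$ with $\varphi^+$ the cochain defining $W$ gives $W(z^+)=1$.

So adding any frequency of $u$ to $N$ preserves $\mathsf s$ and increases $\Gamma$ by one.

**Step 4: the overlap.** Let $\Psi(N)=\prod_t\psi(N_t)$. This is a unit vector in the $\ell^2$ space of integer configurations. Under the Fourier transform, multiplication by $u$ defines a unitary operator $\mathcal U$ on this space.

By Step 3, $\mathcal U$ maps the subspace with given $(\mathsf s,\Gamma)=(\mathsf s,x)$ into the subspace with $(\mathsf s,x+1)$. The projection of $\Psi$ onto the first of these has norm $\sqrt{\pi(\mathsf s,x)}$. By the Cauchy–Schwarz inequality,

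$$\mathcal B\ge|\langle\Psi,\mathcal U\Psi\rangle|=|\mathbb E\,u(\theta)| ,$$

where the $\theta_c^\pm$ are now independent copies of $\nu$.

Each coefficient of $\partial\theta^*$ is a signed sum of sixteen of these variables. Hence $|\xi_f|\le8$, and $\xi_f=0$ unless one of the sixteen has absolute value at least $\pi/16$. By Eq. (D1), Lemma 7 applies on the dual lattice with $j=1$ and $\delta=CV^{-3}$, provided $V_0$ is large.

Outside an event of probability $o_\Lambda$, we therefore have

$$u=e^{i\Theta}e^{-2\pi i\Omega},\qquad \Theta=W_J(\theta^*),\qquad \operatorname{Var}\Omega\le CV^{-3/2}/\kappa .$$

Since $\mathbb E|e^{-2\pi i(\Omega-\mathbb E\Omega)}-1|\le2\pi\sqrt{\operatorname{Var}\Omega}$, Eq. (5) follows. ∎

## Appendix E: Proof of Theorem 3

Put $s=V\kappa_0/2$. Along the given sequence of tori, the central limit theorem shows that $\Gamma$ tends in law to a centered Gaussian of variance $s$. It also gives $\mathbb E\,e^{i\Theta}\to e^{-\mathbb E\nu^2/\kappa_0}$.

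**Upper bound.** If $\Phi(s)\ge1/2-\varepsilon$, there is nothing to prove. Otherwise $s$ is bounded in terms of $\varepsilon$, and hence so is $\kappa_0$. Lemma 5 then gives $\limsup\operatorname{Var}\Gamma'\le C(\varepsilon,V_1)D^{-1/2}$.

The decoder of that lemma can err only on the exceptional event, or if $|\Gamma'|>\rho$, or if $\Gamma$ is within $\rho$ of the set $\{\operatorname{sq}=-1\}$. The Gaussian measure of the $\rho$-neighborhood of this set tends to $\Phi(s)$ as $\rho\to0$, uniformly over bounded $s$. Choosing first $\rho$ and then $D$, we obtain $\limsup P_\Lambda\le\Phi(s)+\varepsilon$.

**Lower bound.** By Eq. (4), it is enough to show that for all $V\ge V_0(\varepsilon)$ and all $\kappa_0$,

$$\limsup\ \max_\sigma\mathbb E[\sigma(\mathsf s)\operatorname{sq}(\Gamma)]\le1-2\Phi(s)+2\varepsilon .$$

This assertion does not involve $D$, $a$ or $b$.

Suppose that it fails for a sequence $V_j\to\infty$, with corresponding values $s_j$. Pass to a subsequence along which $s_j\to s\in[0,\infty]$. We have $s>0$, since the left-hand side is at most one.

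For each $j$, choose a violating torus far enough along its sequence that the central limit approximations and the term $o_\Lambda$ are accurate to within $1/j$. Let $\sigma_j$ be the maximizing function on that torus. The error term in Eq. (5) is then $O(V_j^{-1/4}s_j^{-1/2})$, so

$$\liminf_j\mathcal B_j\ge e^{-1/(8s)} .\tag{E1}$$

If $s=\infty$, this contradicts Eq. (4). Assume therefore that $0<s<\infty$, and let $\gamma$ be the centered Gaussian density of variance $s$.

Let $\mu_j^\pm$ be the law of $\Gamma$ restricted to the event $\sigma_j=\pm1$. Along a further subsequence, these measures converge weakly to $f\gamma\,dx$ and $(1-f)\gamma\,dx$ for some function $0\le f\le1$.

By the Cauchy–Schwarz inequality, $\mathcal B_j$ is at most the sum of the affinities $\int\sqrt{d\mu\,d\mu'}$ between each $\mu_j^\pm$ and its unit translate. Affinity is upper semicontinuous under weak convergence. Indeed, it is the infimum of $\frac12\big(\int g\,d\mu+\int g^{-1}d\mu'\big)$ over continuous $g$ bounded away from $0$ and $\infty$. Thus Eq. (E1) gives

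$$e^{-1/(8s)}\le\int\Big[\sqrt{f(x)f(x+1)}+\sqrt{(1-f(x))(1-f(x+1))}\Big]\sqrt{\gamma(x)\gamma(x+1)}\,dx .$$

The bracket is at most one, with equality only when $f(x)=f(x+1)$. On the other hand, $\int\sqrt{\gamma(x)\gamma(x+1)}\,dx=e^{-1/(8s)}$. Hence $f$ has period one almost everywhere. It follows that

$$\mathbb E[\sigma_j\operatorname{sq}(\Gamma)]\ \to\ \int_{-1/2}^{1/2}(2f(x)-1)\sum_{k\in\mathbb Z}(-1)^k\gamma(x+k)\,dx .$$

The alternating sum is the heat kernel on $(-\frac12,\frac12)$ with absorbing ends, started at $0$, so it is non-negative. The limit is therefore at most $\int\operatorname{sq}(x)\gamma(x)\,dx=1-2\Phi(s)$. This is a contradiction. ∎

## Appendix F: Proof of Theorem 4

Choose $\kappa_0$ so that $\Phi(V\kappa_0/2)=1/4$. Take the torus with

$$L_1=L_2=L_3=4\lceil r\rceil,\qquad L_4=L_5=\big\lceil(\kappa_0L_1^3)^{1/2}\big\rceil .$$

It has $n=O(r^6)$ qubits. By Theorem 3, $1/8\le P_\Lambda\le3/8$ for large $r$.

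Let $S=H\mathbf e$ be the syndrome and put $M(S)=\mathbb E[\ell\mid S]$. Then $\mathbb E|M|=1-2P_\Lambda$, so $1/16\le\mathbb EM^2\le3/4$. The function $g(\mathbf e)=\ell(\mathbf e)M(H\mathbf e)$ satisfies $\mathbb Eg=\mathbb Eg^2=\mathbb EM^2$. Consequently $\operatorname{Var}g\ge1/20$.

Flipping the qubit $q$ multiplies the probability of $\mathbf e$ by

$$\rho_q=e^{-2K\eta_q}=\cosh2K-\eta_q\sinh2K .$$

Changing variables in the conditional expectation gives

$$g(\mathbf e+q)-g(\mathbf e)=\ell(\mathbf e)\,\frac{\operatorname{Cov}(\ell,\rho_q\mid S)}{\mathbb E[\rho_q\mid S]} .$$

The right-hand side has absolute value at most $e^{4K}|\operatorname{Cov}(\ell,\eta_q\mid S)|$. The Efron–Stein inequality now yields

$$\sum_q\mathbb E\operatorname{Cov}(\ell,\eta_q\mid S)^2\ge e^{-8K}/20 .\tag{F1}$$

Two errors that have the same syndrome and agree outside $B_r$ differ by an element of $\ker H$ supported in a box that does not wrap around the torus. Such an element lies in $\mathcal C_G$. Hence the data defining $\langle\eta_q\rangle^{\rm w}_r$ determine both $S$ and $\ell$, while the data defining $\langle\eta_q\rangle^{\rm f}_r$ are part of $S$. By orthogonality of martingale increments and the Cauchy–Schwarz inequality,

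$$\mathbb E\big(\langle\eta_q\rangle_r^{\rm w}-\langle\eta_q\rangle_r^{\rm f}\big)^2\ge\mathbb E\big(\mathbb E[\eta_q\mid S,\ell]-\mathbb E[\eta_q\mid S]\big)^2\ge\mathbb E\operatorname{Cov}(\ell,\eta_q\mid S)^2 .$$

The left-hand side involves only a bounded neighborhood of $B_r$, so it equals its value on the infinite lattice. By symmetry, that value does not depend on $q$. Summing over $q$ and using Eq. (F1), we find that it is at least $e^{-8K}/(20n)\ge c\,r^{-6}$. ∎
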